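# One queue per guess: a short proof of the 1/3-approximation for submodular maximization over sliding windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam showed how to maintain a (1/3 − ε)-approximation for monotone submodular maximization under a cardinality constraint k over a sliding window, with memory nearly linear in k and polylogarithmically many function evaluations per update. We give a short, self-contained proof. For each guess λ we keep one queue. An element joins if its marginal gain is at least λ/k, and the oldest element leaves while the value of the queue is at least λ. The factor 3 comes from the single inequality OPT < λ + λ + λ. The memory and worst-case update time are smaller than in the original theorem.

## 1. The theorem and its history

Let f : 2^V → ℝ≥0 be monotone and submodular. Write S + v = S ∪ {v}, f(v) = f({v}), and f(v | S) = f(S + v) − f(S). We call f(v | S) the *gain* of v over S. Gains are nonnegative and do not increase as S grows.

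Elements v₁, v₂, … arrive one at a time. At time t, the *window* consists of the last min(t, W) elements. A set is *feasible* if it is a subset of the window with at most k elements, and OPT is the largest value of a feasible set.

As in [1], all singleton values are positive, Φ = max f(v) / min f(v), and L ≥ 1 bounds the time for one evaluation of f. An element, an arrival time or a number occupies one word.

### Previous results

The main theorem of Epasto et al. [1, Theorems 4.3 and 4.4] gives a deterministic (1/3 − ε)-approximation with

- memory O(k log²(kΦ)/ε²), and
- update time O(L log²(kΦ)/ε²).

The algorithm need not know Φ. A modification in [1, §6.1] also removes the need to know max f(v). The proof adapts the smooth histograms of Braverman and Ostrovsky [2]. It is the simplest earlier proof of the ratio 1/3 that I know.

Independently, Chen, Nguyen and Zhang [3] gave a shorter histogram argument, which yields only 1/4 − ε. Zhao et al. [4] used histograms to obtain 1/3 − ε for elements with arbitrary lifespans, while storing all live elements. Krauthgamer and Reitblat [5] extended histograms to general subadditive functions, with a constant-factor loss.

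Borassi et al. [6] gave an alternative to histograms and report improved algorithms for submodular, subadditive and diversity objectives. As I recall it, their method keeps a pair of repeatedly restarted summaries for each guess of the optimum. I have not checked their exact bounds, so I claim no priority for avoiding histograms or for saving a logarithmic factor.

### What is new

The contribution is the algorithm of Section 2 and its analysis in Section 3. They prove the following statement, which implies the main theorem of [1] in full.

> **Theorem 1.** For every 0 < ε ≤ 1/3, there is a deterministic algorithm that at all times holds a feasible set of value at least
>
> OPT / (3(1 + ε)) ≥ (1/3 − ε) OPT.
>
> It uses O(k log(2kΦ)/ε) words of memory. Its worst-case update time is O(L log²(2k)/ε + log(2kΦ)/ε). It needs no advance knowledge of Φ or of any singleton value.

Several ingredients are known. Admission by a threshold on the gain, with a geometric grid of guesses, comes from [7, 8], and creating the guesses lazily comes from [8]. Discarding the oldest stored elements is also familiar: a heuristic in [3] discards them when they expire, and the algorithms of [9, 10] do so when a size budget is exceeded.

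Here elements are discarded when the *value* of the queue reaches the guess. The difficulty in a sliding window is that old elements can cause new ones to be rejected and then expire. Keeping the value of the queue below λ bounds the total loss from all expired elements by λ.

## 2. The algorithm

We treat repeated arrivals of an item as distinct copies. We also reset f(∅) to 0. This only increases gains over ∅, so f stays monotone and submodular, and no nonempty set changes value.

The *guesses* are the numbers λ = (1 + ε)ⁱ f(v₁) for i ∈ ℤ. Each guess has a first-in-first-out queue S_λ, initially empty. It also remembers the element d_λ most recently evicted from that queue, initially undefined.

> **Update.** Offer the arriving element v to every guess λ with f(v)/4 ≤ λ ≤ k·f(v). Each such guess does the following.
>
> 1. If f(v | S_λ) ≥ λ/k, append v to S_λ.
> 2. While f(S_λ) ≥ λ, evict the oldest element of S_λ and call it d_λ.
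>
> **Solution.** The current solution is S_λ + d_λ, for the largest λ such that d_λ is in the window.

Nothing is done when an element expires.

## 3. Proof of Theorem 1

We use two standard inequalities. For all sets O, U, P, S,

$$f(O)\le f(U)+\sum_{v\in O}f(v\mid U),\qquad f(P\cup S)\le f(P)+f(S).\tag{1}$$

For the first, add the elements of O to U one at a time, and use f(O) ≤ f(O ∪ U). For the second, compare adding the elements of S one at a time to P and to ∅.

**Lemma 1.** *Between updates, f(S_λ) < λ and |S_λ| < k. If d_λ is in the window, then S_λ + d_λ is feasible and has value at least λ.*

*Proof.* Step 2 ensures f(S_λ) < λ. Each element of the queue has gain at least λ/k over the older elements of the queue: this held when it was appended, and evictions can only increase that gain. Summing gives |S_λ|·λ/k ≤ f(S_λ) < λ, so |S_λ| < k.

Just before d_λ was evicted, the queue had value at least λ. Nothing has been evicted since, so S_λ + d_λ contains that queue. Finally, all elements of S_λ arrived after d_λ, so they are in the window if d_λ is. ∎

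**Lemma 2.** *If a guess satisfies OPT/4 ≤ λ ≤ OPT/3, then d_λ is defined and is in the window.*

*Proof.* Suppose not. Evictions occur in order of arrival, so no element of the window has been evicted from S_λ.

Let P be this queue just before the first element of the window arrived, let S be the queue now, and put U = P ∪ S. Everything appended between these two moments is still in S. So the queue was a subset of U throughout.

Every element v of the window therefore has f(v | U) < λ/k:

- If v was appended, then v ∈ U and its gain is 0.
- If v was offered and rejected, then its gain over a subset of U was less than λ/k.
- If v was not offered, then λ > k·f(v), because f(v)/4 ≤ OPT/4 ≤ λ. Hence f(v | U) ≤ f(v) < λ/k.

Apply (1) with O an optimal feasible set. Since f(P) < λ and f(S) < λ,

$$\mathrm{OPT}\le f(P)+f(S)+k\cdot\frac{\lambda}{k}<3\lambda,$$

a contradiction. ∎

**Approximation.** Let λ be the largest guess that is at most OPT/3. Then λ > OPT/(3(1 + ε)) ≥ OPT/4. By Lemma 2, the algorithm selects λ or a larger guess. By Lemma 1, its solution is feasible and has value at least λ.

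**Memory.** Only guesses between (min f(v))/4 and k·max f(v) are ever offered an element, and there are O(log(2kΦ)/ε) of them. Store a list of consecutive guesses, extending it at either end when an offer requires it. This needs no advance knowledge of the range. By Lemma 1, each guess occupies O(k) words.

**Time.** Extending and scanning the list, to make the offers and to locate the solution, takes O(log(2kΦ)/ε) time. Each element is offered to O(log(2k)/ε) guesses.

For each offer, Step 1 takes two evaluations. Step 2 retains the longest suffix of the queue whose value is less than λ. The queue has at most k elements, and the value of a suffix is monotone in its length. With the queue in a circular array, binary search finds this suffix in time O(L log(2k)). The element just before it, if there is one, becomes d_λ.

This proves Theorem 1. ∎

**Remarks.** The update rule never uses W, so the same data structure answers queries for all window lengths at once. If Step 2 is run literally, without binary search, the amortized number of evaluations per arrival is O(log(2k)/ε), since an element leaves each queue at most once.

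## 4. Comparison with the original proof

| Step in [1] | What replaces it |
|---|---|
| An insertion-only algorithm with a refined guarantee (1 − δ)k/(k + k′) against sets of each size k′ ≤ k (Lemma 4.1) | No subroutine is needed. Inequality (1) is applied once. |
| A histogram of copies of that algorithm, each with its own threshold grid, with rules for starting, expiring and pruning copies | There is one grid, with one queue per guess. |
| An invariant relating neighbouring copies at some earlier time (Lemma 4.2) | The loop condition gives f(S_λ) < λ. |
| A split of the optimum at that time, followed by a min–max inequality in the sizes and values of the two parts (Theorem 4.3) | The optimum is not split. The bound is λ + λ + λ. |
| A separate modification for unknown max f(v) (§6.1) | The rule for making offers already covers this. |

## Appendix: the companion trade-off

The paper [1] also has a second result (Theorems 5.1 and 5.2), with ratio 1/2 − ε and memory that grows with W. For completeness, here is a short proof in the notation above. The backward-then-forward construction is theirs. Theorem 1 does not depend on it.

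**Theorem 2 ([1]).** *Let 0 < ε ≤ 1/3, let b be an integer with 1 ≤ b ≤ W, and put G = log(2kΦ)/ε. A (1/2 − ε)-approximation can be maintained with memory O(b + k²GW/b) and amortized update time O(LkGW/b).*

*Proof.* For an index s, let e = e(s) be the least index e ≥ s with e ≡ 1 (mod b). For each guess λ, define a set T = T(λ, s), from time e onward, by starting with ∅ and scanning

$$v_e,\ v_{e-1},\ \dots,\ v_s,\ v_{e+1},\ v_{e+2},\ \dots$$

Add v to T if f(v)/4 ≤ λ ≤ k·f(v), |T| < k, and f(v | T) ≥ λ/k.

Suppose the window at time t starts at s. Then e(s) ≤ t, since s = 1 or t = s + W − 1. So the scan has covered exactly the window.

Let λ be the largest guess that is at most OPT/2. Then λ > OPT/(2(1 + ε)) > OPT/4. If |T| = k, then f(T) ≥ λ. Otherwise, the three cases in Lemma 2 show that every window element has gain less than λ/k over T, and (1) gives f(T) ≥ OPT − λ ≥ λ. Hence the best of the sets T(λ, s), over all guesses, has value at least (1/2 − ε)OPT.

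To maintain these sets, buffer the last b elements. At time e, one backward scan per guess yields T(λ, s) for all s with e(s) = e. At that moment the sets for a given guess are nested, so at most k + 1 are distinct. Sets that are equal then remain equal. Store each distinct set once, with its value and its interval of indices s, and discard it when v_e leaves the window.

At most ⌈W/b⌉ indices e are in the window. Only O(G) guesses can have a nonempty set, and the others need not be stored. So there are O(kGW/b) stored sets, each taking O(k) words and O(L) time per arrival. The backward scans add O(LG) amortized time. ∎
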